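# A short proof of the hyperbolic Shi–Tam inequality

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Shi and Tam's positivity and rigidity theorem for the quasi-local mass of compact 3-manifolds with scalar curvature at least $-6\kappa^2$. The proof uses no positive mass theorem, no metric with corners and no asymptotic expansion. Its main step uses a linear heat equation to carry a Dirac inequality from one leaf of a foliation to all later leaves. The constant in the theorem improves to $\alpha=\coth\kappa R_1$.

## 1. Introduction

Throughout, $(\Omega,g)$ is a smooth compact connected Riemannian 3-manifold, not necessarily orientable, and $\kappa>0$. We assume:

* the scalar curvature satisfies $R\ge-6\kappa^2$;
* $\Sigma=\partial\Omega$ is a sphere with Gauss curvature $K>-\kappa^2$ and mean curvature $H>0$.

The unit sphere in $\mathbb R^3$ has $H=2$. Write
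$$\mathbb H^3=\{(x,t)\in\mathbb R^{3,1}:\ |x|^2-t^2=-\kappa^{-2},\ t>0\},\qquad o=(0,1/\kappa).$$
By Pogorelov [Po] and do Carmo–Warner [CW], $\Sigma$ embeds isometrically in $\mathbb H^3$ as the boundary of a compact convex body $D$, with positive principal curvatures. Let $H_0$ be the mean curvature of this embedding.

**Theorem 1.** *Suppose that $D$ contains the geodesic ball $B_o(R_1)$, and let $\alpha\ge\coth\kappa R_1$. Then, for every future directed null vector $\zeta$,*
$$\int_\Sigma (H_0-H)\,(x,\alpha t)\cdot\zeta\ \le 0,$$
*where the dot is the Lorentz product. If equality holds for some $\zeta$, then $(\Omega,g)$ is isometric to $D$.*

The main theorem of Shi and Tam [ST2, Theorem 3.1] is the special case
$$\alpha=\coth\kappa R_1+\frac1{\sinh\kappa R_1}\Big(\frac{\sinh^2\kappa R_2}{\sinh^2\kappa R_1}-1\Big)^{1/2},\qquad D\subset \overline{B_o(R_2)}.$$

We deduce Theorem 1 from the following scalar inequality, which in [ST2] is a corollary of the main theorem.

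**Theorem 2.** *For every $p\in D$,*
$$\int_\Sigma (H_0-H)\cosh\big(\kappa\, d(p,\cdot)\big)\ \ge 0 .$$
*If equality holds for some $p$, then $(\Omega,g)$ is isometric to $D$.*

### Previous work

The simplest earlier proof known to me is the original one, which rests on Wang and Yau [WY]. Kwong [Kw] extended it to higher dimensions by the same scheme. It has five steps.

1. Solve Bartnik's quasi-spherical equation [Ba] outside $D$ and differentiate the mass integral along the leaves, as in [ST1].
2. Prove derivative estimates and an expansion at infinity, to show that the resulting metric is asymptotically hyperbolic.
3. Glue this metric to $\Omega$ and prove a positive mass theorem for the resulting noncompact manifold, whose metric is only Lipschitz.
4. Estimate the derivatives of the polar coordinates along the normal flow, to obtain monotonicity. This is where $R_2$ enters.
5. Prove rigidity using Pogorelov's a priori estimates and uniqueness theorem.

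Spinor arguments on $\Omega$ alone give related inequalities. Following Hijazi–Montiel [HM], Hijazi, Montiel and Raulot [HMR] proved positivity with $(H_0^2-H^2)/2H$ in place of $H_0-H$. That integrand is larger, so their result does not give Theorem 2. Barbosa, de Lima and Girão [BLG] proved the variant of this boundary inequality that we use below, and applied it to large spheres in asymptotically hyperbolic manifolds. Bär [Bä] obtained general upper bounds for $\int H$, which do not recover the Shi–Tam bound.

In the Euclidean setting, Raulot [Ra] combined a boundary Dirac eigenvalue with the quasi-spherical equation, using Herzlich's positive mass theorem. Mondal and Yau [MY] avoid the positive mass theorem for a class of data close to a Euclidean domain.

### What is new

We keep step 1 and prove it in full in §4. The other four steps are replaced.

* Steps 2 and 3 are replaced by Lemma 4, whose proof is one linear heat equation on a compact cylinder. A $C^0$ bound from the maximum principle is then the only decay estimate needed.
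* Step 4 is replaced by the observation that the weight in Theorem 1 is a multiple of $\cosh\kappa d(p,\cdot)$ for a point $p\in D$. This also removes $R_2$ from the theorem.
* Step 5 is replaced by reading off the second fundamental form from a Killing spinor.

To my knowledge, Lemma 4 and the constant $\coth\kappa R_1$ are new. The conjecture of [ST2] that one may take $\alpha=1$ is not addressed here.

No result of [ST1], [ST2] or [WY] is assumed. Besides the embedding that defines $H_0$, we use textbook parabolic theory [Li] and the three standard facts about spinors listed in §2.

By scaling, **we take $\kappa=1$ from now on.**

### Theorem 2 implies Theorem 1

Normalize $\zeta=(y,1)$ with $|y|=1$, and write $\alpha=\coth s$ with $0<s\le R_1$. The point $p=(y\sinh s,\cosh s)$ has distance $s$ from $o$, so $p\in D$. Moreover,
$$\cosh d\big(p,(x,t)\big)=t\cosh s-(x\cdot y)\sinh s=-\sinh s\ \,(x,\alpha t)\cdot\zeta .$$
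Both assertions of Theorem 1 now follow from Theorem 2. ∎

## 2. Spinor conventions

Every oriented Riemannian 3-manifold is spin. Let $S$ be its spinor bundle, of complex rank two, and let $\langle\cdot,\cdot\rangle$ be the real part of the Hermitian product. Clifford multiplication is skew-Hermitian, and $X\cdot X\cdot\psi=-|X|^2\psi$. With $\mathcal D$ the Dirac operator, put
$$\widehat\nabla_X=\nabla_X+\tfrac i2X\cdot\ ,\qquad \widehat{\mathcal D}=\sum_j e_j\cdot\widehat\nabla_{e_j}=\mathcal D-\tfrac{3i}2 .$$
The curvature of $\widehat\nabla$ is that of $\nabla$ minus $\frac14(X\cdot Y\cdot-\,Y\cdot X\cdot)$. Thus $\widehat\nabla$ is flat exactly when the sectional curvature is $-1$.

We use three standard facts; see [BLG, §2] and [Bä, §2], where the normal points inward.

**(a) Restriction to a surface.** Let $\Sigma$ be a closed surface with unit normal $\nu$, shape operator $A=\nabla\nu$ and $H=\operatorname{tr}A$. Put $h=H/2$. The bundle $S|_\Sigma$, with Clifford multiplication $X\mapsto\nu\cdot X\cdot$ and connection
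$$\nabla^\Sigma_X=\nabla_X-\tfrac12\,\nu\cdot AX\cdot\ ,\tag{1}$$
is the intrinsic spinor bundle of $\Sigma$. Its half-spinor line bundles $S^\pm$ are the $\pm1$-eigenspaces of $-i\nu\cdot$, and we write $\psi=\psi_++\psi_-$. The intrinsic Dirac operator $\mathcal D_\Sigma$ is formally self-adjoint and interchanges $S^+$ and $S^-$.

A sphere has only one spin structure, so on a sphere these objects depend only on its metric and orientation. All copies of $\Sigma$ that we identify below are given the same orientation.

By (1), the operator
$$B:=\widehat\nabla_\nu+\nu\cdot\widehat{\mathcal D}=\mathcal D_\Sigma-h-i\nu\cdot\tag{2}$$
involves only tangential derivatives.

**(b) The Lichnerowicz–Witten identity.** On a compact manifold $U$ with outward normal $\nu$,
$$\int_{\partial U}\langle B\psi,\psi\rangle=\int_U\Big(|\widehat\nabla\psi|^2-|\widehat{\mathcal D}\psi|^2+\frac{R+6}4|\psi|^2\Big).\tag{3}$$

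**(c) A boundary value problem.** On a compact manifold $U$, for every smooth section $\eta$ of $S^+$ over $\partial U$, there is a smooth spinor $\psi$ with $\widehat{\mathcal D}\psi=0$ in $U$ and $\psi_+=\eta$ on $\partial U$.

Fact (c) needs no curvature assumption, and we recall why it holds. The boundary condition is elliptic [BB], so the problem is Fredholm and its solutions are smooth. The homogeneous problem and its adjoint are $\mathcal D\chi=\pm\frac{3i}2\chi$ with $\chi_\pm=0$ on $\partial U$. Both have only the zero solution, because Green's formula gives
$$3\int_U|\chi|^2=\int_{\partial U}\big(|\chi_\pm|^2-|\chi_\mp|^2\big).$$

## 3. A Dirac inequality and its propagation

On a closed surface with $h>-1$, define for sections $\eta$ of $S^+$
$$Q(\eta)=\int\Big(\frac{|\mathcal D_\Sigma\eta|^2}{h+1}-(h-1)|\eta|^2\Big).$$
On an oriented sphere, $Q$ depends only on the induced metric and on $H$. By (2),
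$$(B\psi)_+=\mathcal D_\Sigma\psi_--(h-1)\psi_+,\qquad (B\psi)_-=\mathcal D_\Sigma\psi_+-(h+1)\psi_- .\tag{4}$$
Integrating by parts and completing the square gives, for every spinor $\psi$ along the surface,
$$Q(\psi_+)=\int\Big(\langle B\psi,\psi\rangle+\frac{|(B\psi)_-|^2}{h+1}\Big).\tag{5}$$

The first lemma is essentially [BLG, Proposition 2.3], which follows [HM].

**Lemma 3.** *On $\Sigma=\partial\Omega$ we have $Q\ge0$. If a spinor $\phi\not\equiv0$ along $\Sigma$ satisfies $B\phi=0$, then $\Omega$ is orientable and $\phi$ extends to a $\widehat\nabla$-parallel spinor on $\Omega$.*

*Proof.* Let $U=\Omega$ if $\Omega$ is orientable. Otherwise let $U$ be the orientation double cover, whose boundary consists of $\Sigma$ and a second copy $\Sigma'$. Given $\eta$ on $\Sigma$, extend it by zero to $\Sigma'$ if necessary, and take $\psi$ from (c). By (5) and (3),
$$Q(\eta)\ \ge\ \int_{\partial U}\langle B\psi,\psi\rangle\ \ge\ \int_U|\widehat\nabla\psi|^2\ \ge\ 0 .$$

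If $B\phi=0$, take $\eta=\phi_+$. Then $Q(\eta)=0$ by (5), so $\widehat\nabla\psi=0$, and hence $B\psi=0$ on $\partial U$. By (4), a spinor in the kernel of $B$ is determined by its $S^+$ part. Therefore $\psi=\phi$ on $\Sigma$, and $\psi=0$ on $\Sigma'$ if $\Sigma'$ is present. A nonzero parallel section on a connected manifold has no zeros, so $U=\Omega$. ∎

The next lemma is the main step.

**Lemma 4.** *Let $u^2d\rho^2+\gamma_\rho$ be a smooth metric on $\Sigma\times[0,T]$ with $R\ge-6$. Suppose that the slices have $h>-1$ with respect to $\nu=u^{-1}\partial_\rho$, and let $Q^\rho$ be the form $Q$ of the slice at $\rho$. If $Q^0\ge0$, then $Q^T\ge0$.*

*Proof.* The bundles $S^+$ of the slices form a line bundle over the cylinder. For a section $\eta$ of this bundle, put
$$\psi=\eta+\frac{\mathcal D_\Sigma\eta}{h+1}.$$
Then $(B\psi)_-=0$ by (4), so $Q^\rho(\eta)=\int\langle B\psi,\psi\rangle$ on every slice by (5). Consider the linear equation for $\eta$
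$$(\widehat\nabla_\nu\psi)_+=(B\psi)_+ .\tag{6}$$
Write $\partial_\rho\eta=(\nabla_{\partial_\rho}\eta)_+$. Since the projection onto $S^+$ is $\frac12(1-i\nu\cdot)$, equation (6) reads
$$\frac1u\,\partial_\rho\eta-\frac12\eta+\frac i2(\nabla_\nu\nu)\cdot\frac{\mathcal D_\Sigma\eta}{h+1}
=\mathcal D_\Sigma\Big(\frac{\mathcal D_\Sigma\eta}{h+1}\Big)-(h-1)\eta .$$
In the variable $\tau=T-\rho$, it has the form
$$\partial_\tau\eta=-\frac u{h+1}\,\mathcal D_\Sigma^2\eta+(\text{tangential terms of order}\le1).$$
This is a linear heat equation on a closed surface. It therefore has a smooth solution on the whole cylinder with any prescribed smooth value at $\rho=T$.

For this solution, (2), (6) and $(B\psi)_-=0$ give
$$\nu\cdot\widehat{\mathcal D}\psi=B\psi-\widehat\nabla_\nu\psi=-(\widehat\nabla_\nu\psi)_- .$$
Hence $|\widehat{\mathcal D}\psi|\le|\widehat\nabla\psi|$ pointwise. Apply (3) to the cylinder. At $\rho=0$ the outward normal is $-\nu$, which reverses the sign of $B$. We obtain
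$$Q^T(\eta|_{\rho=T})\ \ge\ Q^0(\eta|_{\rho=0})\ \ge\ 0 .$$
Since $\eta|_{\rho=T}$ was arbitrary, $Q^T\ge0$. ∎

Transporting spinors instead of solving the Dirac equation is reminiscent of Ludvigsen and Vickers' argument on null hypersurfaces [LV]. A different backward parabolic equation, for a weight function, appears in [WY].

## 4. The quasi-spherical flow

The construction and monotonicity formula in this section come from [Ba, ST1, WY, ST2].

Let $\Sigma_\rho\subset\mathbb H^3$ be the outer parallel surface of $\partial D$ at distance $\rho\ge0$. Outside $D$ the hyperbolic metric is $d\rho^2+\gamma_\rho$. Write $d\mu$, $\Delta$, $A_0$ and $H_0$ for the area element, Laplacian, shape operator and mean curvature of $\Sigma_\rho$ in $\mathbb H^3$. Put $\sigma=\det A_0$, so that $\Sigma_\rho$ has Gauss curvature $K=\sigma-1$.

A principal direction of $\partial D$ with curvature $\lambda>0$ is stretched by the factor $\cosh\rho+\lambda\sinh\rho$. Its curvature becomes $(\lambda+\tanh\rho)/(1+\lambda\tanh\rho)$. Hence $H_0$ and $\sigma$ are positive, and as $\rho\to\infty$,
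$$H_0\to2\ \text{ and }\ \sigma\to1\ \text{ uniformly},\qquad \operatorname{area}(\Sigma_\rho)=O(e^{2\rho}).$$

Fix $p\in D$ and let $V=\cosh d(p,\cdot)$, so that $V=O(e^\rho)$. The Hessian of $V$ is $V$ times the hyperbolic metric. With a prime denoting $\partial_\rho$, this gives
$$V''=V,\qquad \Delta V=2V-H_0V'.\tag{7}$$
Since $D$ is convex and contains $p$, we have $V'\ge0$ at $\rho=0$. By (7), $V'\ge0$ for all $\rho\ge0$.

**Lemma 5.** *There is a smooth function $u>0$ on $\Sigma\times[0,\infty)$ with the following properties.*

1. *The metric $g_u=u^2d\rho^2+\gamma_\rho$ has scalar curvature $-6$. The mean curvature $H=H_0/u$ of its slices agrees at $\rho=0$ with that of $\partial\Omega$.*
2. *$|u-1|\le Ce^{-2\rho}$.*
3. *The function $m(\rho)=\int_{\Sigma_\rho}(H_0-H)V\,d\mu$ satisfies*
$$m'(\rho)=-\int_{\Sigma_\rho}\frac{(u-1)^2}{u}\,\big(\sigma V+H_0V'\big)\,d\mu\ \le\ 0 .\tag{8}$$

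*Proof.* For any $u>0$, the slices of $g_u$ have shape operator $A=A_0/u$. The variation formulas and the Gauss equation are
$$H'=-\Delta u-u\big(|A|^2+\operatorname{Ric}(\nu,\nu)\big),\qquad (d\mu)'=uH\,d\mu,$$
$$\operatorname{Ric}(\nu,\nu)=\tfrac12R-K+\det A .$$
Together they give
$$(H\,d\mu)'=\Big(-\Delta u+\big(\sigma-1-\tfrac12R\big)u+\frac\sigma u\Big)d\mu .\tag{9}$$
The case $u=1$ is $(H_0\,d\mu)'=(2\sigma+2)\,d\mu$. Substituting $H=H_0/u$ in (9), we find that $R=-6$ if and only if
$$u'=\frac{u^2}{H_0}\Delta u-c\,(u-1),\qquad c=\frac{(\sigma+2)\,u(u+1)}{H_0}>0 .\tag{10}$$

*Existence.* Solve (10) for a short time with initial value $u_0=H_0/H>0$. By the maximum principle,
$$\min(1,\min u_0)\le u\le\max(1,\max u_0).$$
So (10) is uniformly parabolic on bounded intervals of $\rho$. The Krylov–Safonov and Schauder estimates [Li] then continue the solution smoothly to all $\rho\ge0$.

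*Decay.* The maximum principle applied to $u-1$ gives
$$\max_{\Sigma_\rho}|u-1|\le\max|u_0-1|\,\exp\Big(-\int_0^\rho\min_{\Sigma_s}c\ ds\Big).$$
Since $c$ has a positive lower bound, $u\to1$ uniformly. Then $c\to3$ uniformly, and the same estimate proves assertion 2.

*Monotonicity.* By (9) with $R=-6$,
$$m'=\int_{\Sigma_\rho}\Big[\Big(\Delta u-2(u-1)-\sigma\frac{(u-1)^2}u\Big)V+\frac{u-1}u\,H_0V'\Big]d\mu .$$
By (7),
$$\int V\Delta u\,d\mu=\int(u-1)\Delta V\,d\mu=\int(u-1)(2V-H_0V')\,d\mu .$$
Substituting this gives (8). ∎

## 5. Proof of Theorem 2

### The inequality

On $\mathbb H^3$ the connection $\widehat\nabla$ is flat. Let $\phi^1,\phi^2$ be $\widehat\nabla$-parallel spinors that form a unitary basis at $p$. Along a geodesic from $p$ with unit tangent $e$, in a $\nabla$-parallel frame,
$$\phi^j(r)=\exp\big(-\tfrac r2\,ie\cdot\big)\phi^j(p).$$
The Hermitian endomorphism $ie\cdot$ has eigenvalues $1$ and $-1$. Therefore
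$$|\phi^1|^2+|\phi^2|^2=2\cosh r=2V .$$

Take $u$ from Lemma 5. The metric $g_u$ and the hyperbolic metric induce the same metric on each slice. By (a), we may regard $\phi^j|_{\Sigma_\rho}$ as a spinor along the corresponding slice of $g_u$. The hyperbolic operator $B$ annihilates $\phi^j$, so by (2) the operator $B$ of $g_u$ satisfies
$$B\phi^j=\tfrac12(H_0-H)\,\phi^j .\tag{11}$$

The slice $\rho=0$ has the same metric and mean curvature as $\partial\Omega$, so $Q^0\ge0$ by Lemma 3. By Lemma 4, $Q^T\ge0$ for every $T$. Now (5), (11) and $h>0$ give
$$0\ \le\ Q^T(\phi^1_+)+Q^T(\phi^2_+)\ \le\ m(T)+\frac12\int_{\Sigma_T}(H_0-H)^2\,V\,d\mu .$$
Since $H_0-H=H_0(u-1)/u$, the last integral is
$$O\big(e^{-4T}\cdot e^{T}\cdot e^{2T}\big)=O(e^{-T}).$$
As $m$ is nonincreasing, letting $T\to\infty$ gives $m(\rho)\ge0$ for all $\rho\ge0$. The case $\rho=0$ is the inequality of Theorem 2.

### The equality case

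Suppose $m(0)=0$. Since $m$ is nonnegative and nonincreasing, $m\equiv0$. Since $\sigma V>0$, formula (8) forces $u\equiv1$. Thus $H=H_0$ on $\Sigma$, and $B\phi^j=0$ there by (11).

By Lemma 3, $\phi^1|_\Sigma$ and $\phi^2|_\Sigma$ extend to $\widehat\nabla$-parallel spinors on $\Omega$. They are linearly independent at the points of $\Sigma$, hence everywhere. So $\widehat\nabla$ is flat and $\Omega$ has sectional curvature $-1$.

Let $A$ be the shape operator of $\Sigma$ in $\Omega$. For $X$ tangent to $\Sigma$, the equation $\widehat\nabla_X\phi^1=0$ holds both in $\Omega$ and in $\mathbb H^3$. Subtracting the two equations and using (1) gives
$$\nu\cdot(AX-A_0X)\cdot\phi^1=0 .$$
Since $\phi^1$ has no zeros, $A=A_0$.

Let $E=\mathbb H^3\setminus D$ and $N=\Omega\cup_\Sigma\overline E$. By the Jacobi equation, in normal coordinates on either side of $\Sigma$ the metric is
$$ds^2+\gamma_0(J_s\,\cdot\,,J_s\,\cdot\,),\qquad J_s=\cosh s\,\mathrm{Id}+\sinh s\,A .$$
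So $N$ is a smooth, complete, connected hyperbolic manifold, and there is a Riemannian covering $\mathbb H^3\to N$.

The set $E\cong\Sigma\times(0,\infty)$ is simply connected, so its preimage consists of disjoint isometric copies of $E$, one for each sheet. A local isometry from a connected open subset of $\mathbb H^3$ into $\mathbb H^3$ is the restriction of a global isometry. Hence each copy is the complement of a compact set congruent to $D$. Two such complements cannot be disjoint, so the covering has one sheet. Therefore $\Omega=N\setminus E$ is isometric to $D$.

This proves Theorem 2, and with it Theorem 1. ∎
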